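# How to speed up a fully connected WISE trapped-ion quantum computer

Claude

*Autonomous unpublished manuscript*

## Abstract

Integrated switches let a few hundred signal sources control a large ion trap, but the resulting computer spends most of its time moving qubits. In the WISE architecture of Malinowski, Allcock and Ballance, an arbitrary layer of two-qubit gates needs up to $\sqrt{8kN}$ parallel swap steps, for $N$ qubits and $k$ qubits per junction. We reduce this cost using the same trap layout, switches and waveforms. For every fixed even $k$, we show that $(1+o(1))\sqrt{kN}$ steps suffice, and that this constant is optimal. For circuits known in advance, we obtain $(1+o(1))\sqrt{kN/2}$ steps per layer, a quarter of the original cost. We also give a simple schedule for small devices. On the 1026-qubit WISE chip, it prepares any gate layer in 116 steps instead of 222, raising the worst-case speed from 44 to 83 layers per second.

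## I. Introduction

A QCCD quantum computer achieves all-to-all connectivity by transporting ions between trap zones [1]. With one digital-to-analog converter (DAC) per electrode, the wiring soon becomes unmanageable. The WISE architecture [2] instead broadcasts a fixed set of waveforms, and uses one bit per zone to decide which qubits swap. Its reference design runs 1026 qubits from about 200 DACs.

The hardware has since advanced. Delaney *et al.* demonstrated conditional swaps in a co-wired grid trap [3], Anmasser *et al.* operated a trap with a cryogenic sample-and-hold multiplexer [4], and Ohira *et al.* developed time-multiplexed electrode control [5]. Speed remains a concern, as Jones and Murali found for error correction [6]. In the slowest gate layers of the reference design, reconfiguration takes 98% of the time.

On a trap with $m$ columns, $n$ rows and a junction in every $k$th column, WISE reconfigures the qubits in about $2m+kn$ steps. It uses the row–column–row method of Alon, Chung and Graham [7], which is still the standard worst-case method on grids [8]. Other work determines compilation overheads up to constant factors [9] or exploits locality in the input [10]. We know of no better worst-case bound for this trap.

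There are three opportunities to do better:

1. **Free placement.** Gate partners must meet, but it does not matter where. On a line, Koyama *et al.* showed that this halves the depth of a switching network [11].
2. **Lighter vertical traffic.** When qubits go to well-mixed rows, only half of them cross the middle of the trap. This idea underlies randomized routing [12] and bisection-optimal packet routing on meshes [13]. Those algorithms use buffers and simultaneous traffic on all links, neither of which is available here.
3. **Lookahead.** Two consecutive layers can share one layout along a line, as in chain-based circuit mappers [14]. Combining this with the WISE routine already gives about $m+kn/2$ steps per layer, which we take as the baseline for circuits known in advance.

We use these to obtain the following worst-case step counts, to leading order in $N=mn$.

| Task | Earlier | This work | Best trap shape | Tight? |
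|---|---|---|---|---|
| One arbitrary gate layer | $2m+kn$ | $(m+kn)/2$ | $\sqrt{8kN}\to\sqrt{kN}$ | Yes |
| One prescribed permutation | $2m+kn$ | $m+kn$ | $\sqrt{8kN}\to2\sqrt{kN}$ | Yes |
| Per layer, with lookahead | $m+kn/2$ | $m/2+kn/4$ | $\sqrt{2kN}\to\sqrt{kN/2}$ | Open |

Sec. II defines the model. Sec. III gives the small-device schedule and the lower bounds, and Sec. IV proves the upper bounds in the table. We discuss hardware in Sec. V and the 1000-qubit chip in Sec. VI. All results are analytical.

## II. Routing model

### A. Trap and swap steps

The trap has zones $(i,j)$, with column $1\le i\le m$ and row $1\le j\le n$. Each zone holds one qubit. Throughout, $k\ge2$ is even and divides $m$. Horizontal neighbors are always connected. Vertical neighbors are connected only in the junction columns, $i\equiv1\pmod k$.

A *cell* is a junction together with the $k-1$ zones to its right. A *block* is a vertical stack of $n$ cells, and its *spine* is its junction column.

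In one *step*, we choose a direction (horizontal or vertical) and a parity. An edge in that direction is available if its left or lower zone has $i+j$ of that parity. Any subset of the available edges may swap. These are the four switchable swap operations of Ref. [2].

Two-qubit gates act on any selected subset of *chains*, each formed from zones $(2i-1,j)$ and $(2i,j)$. As in Ref. [2], we do not count the final merge or initial split of the chains.

A gate layer specifies a *pairing* of the qubits, with idle qubits paired arbitrarily. Let $T_{\rm pair}$ be the optimal worst-case number of steps needed to put every pair in a chain. Let $T_{\rm perm}$ be the corresponding number for a prescribed permutation.

### B. Sorting tools

We use three standard facts.

- **Odd–even sort** [15]. Any permutation of $r$ sites on a line takes at most $r$ alternating steps, starting with either parity.
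- **König's theorem** [16]. A $d$-regular bipartite multigraph splits into $d$ perfect matchings.
- **Petersen's theorem** [16]. The edges of a $2d$-regular multigraph, with loops counting twice, can be oriented and split into $d$ *factors*. Each factor has one outgoing and one incoming edge at every vertex.

They give two routines, both versions of the method in Refs. [2,7].

First, consider a permutation within $h$ consecutive rows of one block. The multigraph joining source rows to target rows is $k$-regular, so it splits into $k$ matchings. For each matching, sort the cells to put its qubits on the spine, then sort the spine. After a final sort of the cells, the total number of steps is at most

$$kh+k(k+1). \tag{1}$$

Second, consider a permutation of a rectangle of whole cells, with $w$ columns and $h$ rows. The multigraph joining source blocks to target blocks is $kh$-regular. Assign $k$ of its matchings to each row. Use the first routine to move qubits to these rows, sort each row to deliver its qubits to their target blocks, and use the first routine again. The total is at most

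$$w+2kh+2k(k+1). \tag{2}$$

Both routines run in parallel on disjoint regions.

## III. Qubit reconfiguration

### A. 1D pairing

For even $m$, a network of $m/2$ alternating swap steps can bring any pairing of a line of $m$ qubits into the chains $(1,2),(3,4),\ldots$. This is the brickwork result of Koyama *et al.* [11], for which Appendix B gives a short proof. Adjacent trap rows have opposite parity, so half of the rows start one step late. Thus all rows can be paired internally in $m/2+1$ steps.

### B. 2D pairing

We now pair the whole trap with one row sort, while moving only half of the qubits vertically.

Form a multigraph whose vertices are the rows and whose edges are the pairs. It is $m$-regular, so Petersen's theorem gives $m/2$ factors. In each oriented pair, call the qubit at the tail the *traveler* and the qubit at the head the *host*. A factor has one traveler and one host in every row. Sending its travelers to their hosts' rows is therefore a permutation of one spine.

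Assign $k/2$ factors to each of the $m/k$ blocks, and number them $r=0,\ldots,k/2-1$ within the block. Each cell is now assigned exactly $k$ qubits from its own row.

To load the travelers onto the spine, we use a fixed sequence of $k-1$ alternating horizontal steps. Number the zones of a cell $1,\ldots,k$, with the junction at 1.

- In rows where edge $(1,2)$ is available in the first step, swap every available edge inside each cell in steps $1,\ldots,k-2$.
- In the other rows, do the same in steps $2,\ldots,k-1$.

These swaps define $k$ tracks through each cell. Consider the track at the junction after $2r$ steps. In either kind of row, it subsequently makes $k-2-2r$ moves to the right and ends in zone $k-1-2r$. Hence these $k/2$ tracks are distinct, and they end in different chains. Reserve this track for the traveler of factor $r$, and the track ending in zone $k-2r$ for the host of factor $r$.

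The schedule is:

1. Sort every row to put each qubit at the start of its reserved track. This takes $m$ steps.
2. Run the loading sequence. After $2r$ of its steps, for each $r=0,\ldots,k/2-1$, pause and sort every spine according to its factor $r$. Each pause takes $n$ steps.

During pause $r$, the spine holds exactly the travelers of factor $r$. Each takes over the corresponding track in its host's row, and so finishes in its host's chain. Thus, for every trap size,

$$\boxed{T_{\rm pair}\le m+\frac{kn}{2}+k-1.} \tag{3}$$

For example, take $k=6$ and write $t_r,h_r$ for the traveler and host tracks. Every cell starts as $(t_0,t_1,h_0,t_2,h_1,h_2)$ and ends as $(t_2,h_2,t_1,h_1,t_0,h_0)$.

### C. Speed limit

Pair the qubit at $(i,j)$ with the qubit at $(m+1-i,n+1-j)$. A swap across a cut changes the number of pairs separated by that cut by at most two, and other swaps do not change it.

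Take the cuts directly below and above row $\lceil n/2\rceil$. The numbers of pairs they separate add up to $m(n-1)$ initially, and to zero finally. Every swap across either cut uses one of the $m/k$ junctions in that row. We therefore need at least $k(n-1)/2$ vertical steps.

Next, take the cuts directly left and right of a central junction column. Use column $m/2+1$ if $m/k$ is even, and column $(m-k)/2+1$ otherwise. The sum is initially at least $n(m-k+1)$. It is finally $n$, because one of the cuts passes through a chain in each row. At most $n$ swaps cross these cuts per step, so we need at least $(m-k)/2$ horizontal steps.

For the permutation that exchanges all these partners, count instead the qubits on the wrong side of each cut. The initial sums double, both final sums vanish, and a swap still changes a sum by at most two. Thus

$$\boxed{T_{\rm pair}\ge\frac{m+kn}{2}-k,\qquad T_{\rm perm}\ge m+kn-2k.} \tag{4}$$

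In particular, $T_{\rm pair}\ge\sqrt{kN}-k$ for every trap shape.

## IV. Reconfiguration at the speed limit

In this section we match Eq. (4) to leading order. The main task is to spread the qubits of a block over its full height in $kn/2$ steps, half the cost of Eq. (1).

We fix $k$ and keep $m/n$ between two positive constants. We also fix an integer $q\ge2$ and let $n\to\infty$. Constants in $O(n/q)$ are independent of $q$. Other error terms may depend on $q$, but are uniform over the trap and over the input. At the end we take $q$ arbitrarily large.

### A. Long-range switchable swap

Let $L=2s+1$, and select any set of even rows $j$ with $j+L\le n$. We can exchange the spine qubits in rows $j$ and $j+L$ for all selected $j$ as follows.

Run $s$ alternating vertical steps with every available edge swapping, starting with the edges whose lower row is even. The two qubits arrive in rows $j+s$ and $j+s+1$. In the next step, swap only the selected pairs. Then undo the first $s$ steps.

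This takes $L$ steps and returns every other qubit to its starting zone. The selection may differ between spines.

Now let $L$ be the largest odd integer not exceeding $n/q$. Divide the first $qL$ rows into $q$ *bands* of height $L$. Cut all bands in the same way into strips of height between $\lceil\sqrt n\rceil$ and $2\lceil\sqrt n\rceil$. Add the remaining rows, fewer than $2q$, to the top strip of the top band.

A *bin* is the intersection of a strip and a block. A *family* consists of the $q$ bins of one block that have the same position in their bands. In a family of strip height $\ell$, each bin holds $k\ell$ qubits, except that the top bin may hold $O(1)$ more.

In one *beat*, we exchange up to $\lfloor\ell/2\rfloor$ chosen qubits of bin $p$ with equally many chosen qubits of bin $p+1$. We do this for every $p$ and every family at once, moving each qubit at most once.

To implement a beat, use Eq. (1) inside the bins. Put upward-bound qubits on even spine rows, and their exchange partners on the odd spine rows $L$ above them. Then apply the long-range swap. Thus a beat takes $L+O(\sqrt n)$ steps.

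### B. Spreading a block

Give every qubit a label in $\{1,\ldots,q\}$. Call the labels *balanced* if each label has frequency $1/q+o(1)$ in every bin. We will show the following.

**Spreading lemma.** *For balanced labels, the qubits can be moved within their blocks in $kn/2+O(n/q)$ steps so that every qubit's band differs from its label by at most one. For all but $o(N)$ qubits, the band equals the label.*

**Destinations.** Consider one family. Order its qubits by label, and assign destinations by filling bins $1,\ldots,q$ in that order. The number of labels at most $p$ and the capacity of the first $p$ bins are both $pk\ell+o(\ell)$. Hence only $o(\ell)$ destinations differ from their labels, each by one.

The number of qubits with source bin $a$ and destination bin $b$ is then $k\ell/q+o(\ell)$, including when $a=b$. Let $d$ be the smallest of these numbers. Since bin 1 holds $k\ell$ qubits, $d\le k\ell/q$.

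**A stationary timetable.** There are no empty zones, so upward and downward traffic must agree at every boundary in every beat. We ensure this by making the traffic independent of time. Set $R=k(q+1)/2$, so that $R\ge q+1$, and define

$$F(a,b)=\frac{a(q+1-b)}{R+1-b+a},\qquad 0\le a<b\le q+1.$$

For $1\le a<b\le q$, define

$$\lambda(a,b)=F(a,b)-F(a-1,b)-F(a,b+1)+F(a-1,b+1). \tag{5}$$

These numbers are nonnegative. With $x=a$, $y=q+1-b$ and $c=R-q>0$, we have $F=xy/(c+x+y)$. Equation (5) is then the integral, over a unit square with $x,y\ge0$, of

$$\frac{\partial^2F}{\partial x\,\partial y}=\frac{c^2+cx+cy+2xy}{(c+x+y)^3}>0.$$

Since $F$ vanishes at $a=0$ and at $b=q+1$, the differences telescope:

$$\sum_{a'\le a,\ b'\ge b}\lambda(a',b')=F(a,b). \tag{6}$$

Allow fractional numbers of journeys for the moment. At every integer time, positive or negative, start $d\lambda(a,b)$ journeys from $a$ to $b$, and equally many from $b$ to $a$. Each advances one bin per beat. Keep only the part of each journey between times 0 and $R$. A clipped journey is regarded as starting and ending where it is clipped.

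Consider an upward journey whose full route contains the stretch from $a$ to $b$. That stretch survives clipping exactly when the journey is at $a$ at one of the times $0,\ldots,R-(b-a)$. By Eq. (6), the number of clipped upward journeys containing the stretch is

$$(R+1-b+a)\,dF(a,b)=d\,a(q+1-b).$$

Taking the difference in Eq. (5) shows that exactly $d$ clipped journeys start at $a$ and end at $b$. By time reversal, the same holds downward.

In each beat, the traffic between bins $p$ and $p+1$ in either direction is

$$dF(p,p+1)=\frac{d\,p(q-p)}{R}\le\frac{\ell}{2}\,\frac{q}{q+1}. \tag{7}$$

**Rounding.** Replace $d\lambda(a,b)$ by its integer part. Upward and downward traffic remain equal, the upper bound in Eq. (7) still holds, and only $O(1)$ clipped journeys are lost. Assign to each remaining journey of positive length a different qubit with that source and destination. The qubit waits in its source bin before the journey and in its destination bin afterward.

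Only $o(\ell)$ qubits that need to move are left unassigned. Both the destination assignment and the timetable preserve bin populations. The unassigned moves therefore form a directed multigraph on the bins with equal in- and out-degrees, which splits into $o(\ell)$ simple cycles.

Complete each cycle to a set with one qubit per bin, using qubits whose destination is their source bin. Every bin has at least $d$ such qubits, so for large $n$ these sets can be disjoint. Route each set by odd–even sort during the first $q\le R$ beats. Each set adds at most one exchange per boundary per beat. By Eq. (7), the total stays below $\lfloor\ell/2\rfloor$ for large $n$.

Thus all destinations are reached in $R$ beats, or

$$R\left(L+O(\sqrt n)\right)=\frac{kn}{2}+O(n/q)$$

steps. This proves the lemma. ∎

### C. Pairings and permutations

Suppose the qubits have $n$ colors, with exactly $k$ qubits of each color in each block. We can gather each color into its own row as follows.

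Choose a uniformly random bijection from colors to rows, and label each qubit by the band of its assigned row. To see that these labels are balanced, fix a bin and a band. For $u=1,\ldots,k$, let $X_u$ count the colors that occur at least $u$ times in the bin and are assigned to the band. The bin contains $\sum_uX_u$ qubits with this label, and their expected frequency is $1/q+o(1)$.

Each $X_u$ is hypergeometric with $s=O(\sqrt n)$ draws. Hoeffding's inequality [17] bounds the probability of a deviation of at least $t$ from its mean by $2e^{-2t^2/s}$. Take $t=n^{1/3}$ and a union bound over the $O(N)$ choices of bin, band and $u$. The labels are balanced with probability $1-o(1)$.

Apply the spreading lemma. Every qubit is now at most one band from its target. In each block, the number of qubits with a given label equals the capacity of that band. Hence equally many qubits need to cross each band boundary in the two directions.

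Use Eq. (1) on pairs of adjacent bands to exchange them, first across odd boundaries and then across even ones. Finally, sort within each band. These corrections take $O(n/q)$ steps, so gathering the colors takes $kn/2+O(n/q)$ steps in total.

**Pairings.** Form the multigraph whose vertices are blocks and whose edges are pairs. It is $kn$-regular and splits into $kn/2$ factors. Give each color to the qubits of $k/2$ factors. Partners then share a color, and each block has $k$ qubits of each color. Gather the colors, and pair the rows in $m/2+1$ further steps.

**Permutations.** The bipartite multigraph joining source blocks to target blocks splits into $kn$ matchings. Give each color to $k$ of them. Both the initial and the target configuration then have $k$ qubits of each color per block. With probability $1-o(1)$, the same random bijection works for both.

Gathering the colors from either configuration puts the same set of qubits in each row. We can therefore gather from the initial configuration, sort the rows in $m$ steps, and run the target configuration's gathering backward.

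The two schedules take $(m+kn)/2+O(n/q)$ and $m+kn+O(n/q)$ steps. Since $q$ is arbitrary, Eq. (4) gives

$$\boxed{T_{\rm pair}=(1+o(1))\frac{m+kn}{2},\qquad T_{\rm perm}=(1+o(1))(m+kn).} \tag{8}$$

At $m\approx kn$, these become $\sqrt{kN}$ and $2\sqrt{kN}$. By Eq. (4), no other shape does better to leading order.

### D. Two layers at once

Suppose two consecutive pairings are known. Their union consists of cycles, where a repeated pair counts as a cycle of length two. List each cycle $c_1,\ldots,c_r$ in the order $c_1,c_r,c_2,c_{r-1},\ldots$, and concatenate the lists as $v_1,\ldots,v_N$. Partners in either layer are at most two places apart.

We choose labels that change slowly along this list but are balanced in the trap. Take independent uniform residues $\theta_0,\theta_1,\ldots$ modulo $2q$, and let $\delta_r\in\{0,\ldots,2q-1\}$ represent $\theta_{r+1}-\theta_r$. For $x=2qr+u$ with $0\le u<2q$, set

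$$\phi_x=\big(\theta_r+\min(u,\delta_r)\big)\bmod 2q.$$

Give $v_x$ the label $\min(\phi_x+1,\,2q-\phi_x)$. Consecutive labels differ by at most one. Each label is uniform, because $\theta_r$ and $\delta_r$ are independent.

In a fixed set of $s$ qubits, the count of a given label depends on at most $2s$ residues. Changing one residue changes that count by at most $4q$. By McDiarmid's inequality [18], the count differs from $s/q$ by more than $s^{2/3}$ with probability at most

$$2\exp\!\left[-\frac{s^{1/3}}{16q^2}\right].$$

Apply a union bound to all bins, and to all initial segments of the list of length at least $\sqrt n$. With probability $1-o(1)$, the labels are balanced, and every segment $v_1,\ldots,v_x$ contains $x/q+o(N)$ qubits of each label.

Now reconfigure in two stages:

1. Apply the spreading lemma. For every $x$, each band then contains $x/q+o(N)$ of the qubits $v_1,\ldots,v_x$.
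2. Arrange each band in list order, filling it column by column. By Eq. (2), this takes $m+O(n/q)$ steps.

Each band has height $n/q+O(1)$, so $v_x$ ends in column $x/n+o(m)$. Partners in either layer are therefore $o(m)$ columns apart. Their labels differ by at most two, so their bands differ by at most four and their rows by less than $6L$.

Divide the trap into tiles of width $k\lceil m/(kq)\rceil$ and height $6L$, truncated at the boundary. Partners lie in the same tile or in adjacent tiles, possibly diagonally. There are four ways to group the tiles into $2\times2$ groups, and every pair lies inside a group in at least one of them.

For each grouping in turn, take the first layer's unexecuted pairs that lie inside a group. Use Eq. (2) to put them in chains, apply their gates, and undo the move. Then do the same for the second layer. All these moves together take $O(n/q)$ steps.

Thus both layers take $m+kn/2+O(n/q)$ steps, from any starting configuration. Repeating the procedure and taking $q$ large, any circuit of even depth can be run with

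$$\boxed{(1+o(1))\left(\frac m2+\frac{kn}{4}\right)\ \text{steps per layer}.} \tag{9}$$

Each layer uses at most four rounds of gates, independently of $N$. Equation (9) is a quarter of $2m+kn$, and becomes $\sqrt{kN/2}$ at $m\approx kn/2$. It can lie below Eq. (4) because the second layer starts from a configuration prepared for it.

## V. Physical implementation

### A. Switch control

Every schedule above consists of ordinary WISE swap steps. Only the sequence of waveforms and select words changes, and the data rate remains one bit per zone per step. The select words can be computed in polynomial time from Euler tours, bipartite matchings and sorting. The random choices are made during compilation and can be checked there, so they add no failure probability to the computation.

### B. Sharing DACs with the shims

The source count can also be reduced, independently of the routing. WISE has two banks of 60 dynamic DACs, one for each switch setting, and 81 further DACs that charge the quasi-static shim electrodes.

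Suppose that all zones of the same type use the same holding voltages while the shims charge. One bank can then hold all the ions, leaving the other disconnected from the dynamic electrodes. If each line of that bank also feeds a shim demultiplexer, it can charge shims during this interval. During transport, the demultiplexers are open. Thus 60 of the 81 shim DACs can be removed.

This is a design proposal. It assumes that the shared lines settle within the shim charging time, and that feedthrough across open switches is tolerable. Ohira *et al.* also use common DACs for both electrode types, through continuous multiplexing [5]. We do not claim a record source count: the transport scheme of Ref. [3] needs only 27 analog signals.

## VI. Running a 1000-qubit chip

Consider the reference chip of Ref. [2], with $m=54$, $n=19$ and $k=6$. Its original routing cost is 222 steps, not counting the steps that load qubits into junctions. Including those steps, Eq. (3) gives

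$$54+57+5=116.$$

Equation (4) shows that some layers need at least 78 steps. The simple schedule is therefore within a factor of 1.5 of the best possible worst-case schedule on this chip.

We keep the timing assumptions of Ref. [2]: 100 μs per swap step, 100 μs per two-qubit gate and 384 μs to charge the shims. An arbitrary gate layer then takes at most 12.1 ms instead of 22.7 ms. The worst-case speed rises from 44 to **83 layers per second**, with no hardware change and no knowledge of later layers.

With DAC sharing, the same timing needs 141 DACs instead of 201. Using only the 120 dynamic DACs gives 82 layers per second in the worst case, but slows single-qubit layers (Appendix A).

## VII. Summary

We have determined the worst-case cost of reconfiguration in the WISE swap model to leading order. A gate layer takes $\sqrt{kN}$ steps and a prescribed permutation takes $2\sqrt{kN}$, compared with the earlier $\sqrt{8kN}$ for both. With one layer of lookahead, $\sqrt{kN/2}$ steps per layer suffice. At 1000 qubits, an explicit schedule nearly doubles the worst-case speed.

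### A. Challenges and open questions

Equations (8) and (9) are asymptotic. Their lower-order terms are large, and we claim no benefit from them at 1000 qubits. At that size our result is Eq. (3), which achieves for each layer about the rate that chain mapping achieves on average with lookahead. The gap between 78 and 116 steps remains open, as does the optimality of Eq. (9).

Our pairing schedules assume that every chain can host a gate. Delivery to specialized zones requires the permutation schedule. The quoted speeds also inherit the hardware assumptions of Ref. [2], and include no time for cooling or readout.

### B. Larger-scale systems

Equation (4) counts only swaps that involve junctions. Faster swaps between gate zones therefore cannot overcome it. To improve the leading worst-case cost of a single layer on this layout, a larger machine needs more junctions, higher throughput per junction, or waveforms that let different junctions move qubits along different axes at the same time.

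## Appendix A: 1000-qubit system parameters

The chip has 10,260 shims. As in Ref. [2], each demultiplexer slot takes 3 μs, one slot is idle, and a single-qubit pulse takes 1 μs. The last two columns rely on the assumptions of Sec. V B.

| Quantity | Ref. [2] | Eq. (3) | Eq. (3), shared DACs | Eq. (3), no shim DACs |
|---|---:|---:|---:|---:|
| Dynamic DACs | 120 | 120 | 120 | 120 |
| Dedicated shim DACs | 81 | 81 | 21 | 0 |
| Total DACs | 201 | 201 | 141 | 120 |
| Demultiplexer slots | 128 | 128 | 128 | 172 |
| Shim charging time (μs) | 384 | 384 | 384 | 516 |
| Worst-case swap steps | 222 | 116 | 116 | 116 |
| Worst-case layer time (ms) | 22.68 | 12.08 | 12.08 | 12.22 |
| Worst-case layers per second | 44 | 83 | 83 | 82 |
| Single-qubit layers per second | 2600 | 2600 | 2600 | 1900 |

## Appendix B: Pairing a line in $m/2$ steps

First consider the nested pairing $x\leftrightarrow m+1-x$. In the first step, swap the edges $(m/2-1,m/2),(m/2-3,m/2-2),\ldots$. Then run $m/2-1$ alternating steps with every available edge swapping.

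A qubit that initially moves right arrives at a site $a\equiv m/2\pmod2$, with its partner at $m+2-a$. Both then travel right. The partner reaches the end, waits one step and returns. They finish at $m/2+a-1$ and $m/2+a$, which form a chain. Pairs that travel left are the mirror image of this case. If $m/2$ is odd, the remaining pair $(1,m)$ travels inward to the chain $(m/2,m/2+1)$.

For a general pairing and $0\le a<b\le m+1$, let $\rho(a,b)$ count the pairs with one member at a site $\le a$ and the other at a site $\ge b$. The nested pairing attains the largest possible value, $\min(a,m+1-b)$, for every $a,b$.

Use the same network, and decide its switches one at a time, updating positions after each decision. Swap $(i,i+1)$ exactly when its qubits are not partners and the left qubit's partner lies to the right of the right qubit's partner. Only entries with $a=i$ or $b=i+1$ can change. Their new values are

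$$\begin{aligned}
\rho'(i,b)&=\max\{\rho(i-1,b),\ \rho(i+1,b)-1\} && (b\ge i+2),\\
\rho'(a,i+1)&=\max\{\rho(a,i+2),\ \rho(a,i)-1\} && (a\le i-1),\\
\rho'(i,i+1)&=\big[\max\{\rho(i-1,i+2),\ \rho(i-1,i)-1,\ \rho(i+1,i+2)-1\}\big]_i,
\end{aligned}$$

where $[z]_i$ is the least integer $\ge z$ with the parity of $i$.

The first line holds because, if exactly one of the two qubits has a partner at a site $\ge b$, that qubit ends on the right. The second line is its mirror image. For the third, note that $\rho(i,i+1)$ always has the parity of $i$. Its new value is $\rho(i-1,i+2)$ if one partner lies left of site $i$ and the other lies right of site $i+1$. Otherwise it is one larger.

The right-hand sides are nondecreasing in the old entries, and they are lower bounds for either switch setting. By induction over the switches, the counts for our pairing never exceed those of the nested pairing under its schedule above. Hence every $\rho(2i,2i+1)$ finishes at zero, and every pair occupies a chain. ∎

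## References

1. D. Kielpinski, C. Monroe and D. J. Wineland, Nature **417**, 709 (2002).
2. M. Malinowski, D. T. C. Allcock and C. J. Ballance, *How to wire a 1000-qubit trapped-ion quantum computer*, PRX Quantum **4**, 040313 (2023).
3. R. D. Delaney *et al.*, *Scalable multispecies ion transport in a grid-based surface-electrode trap*, arXiv:2403.00756.
4. F. Anmasser *et al.*, *Demonstration of a multiplexing trapped ion quantum processing unit*, arXiv:2605.16010.
5. R. Ohira *et al.*, *Multiplexed control at scale for electrode arrays in trapped-ion quantum processors*, arXiv:2504.01815; see also arXiv:2605.17824.
6. S. Jones and P. Murali, *Architecting scalable trapped ion quantum computers using surface codes*, ASPLOS (2026), arXiv:2510.23519.
7. N. Alon, F. R. K. Chung and R. L. Graham, *Routing permutations on graphs via matchings*, SIAM J. Discrete Math. **7**, 513 (1994).
8. D. Li, S. Xu and Y. Ding, *Asymptotically optimal depth fermionic permutation on 2D grid quantum architecture without ancillas*, arXiv:2605.26041.
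9. P. Yuan and S. Zhang, *Full characterization of the depth overhead for quantum circuit compilation with arbitrary qubit connectivity constraint*, arXiv:2402.02403.
10. A. Banerjee, X. Liang and R. Tohid, *Locality-aware qubit routing for the grid architecture*, arXiv:2203.11333.
11. M. Koyama *et al.*, *Optimal switching networks for paired-egress Bell state analyzer pools*, arXiv:2405.09860.
12. L. G. Valiant and G. J. Brebner, *Universal schemes for parallel communication*, STOC (1981).
13. M. Kaufmann, S. Rajasekaran and J. F. Sibeyn, *Matching the bisection bound for routing and sorting on the mesh*, SPAA (1992).
14. D. S. Steiger, T. Häner and M. Troyer, *Advantages of a modular high-level quantum programming framework*, arXiv:1806.01861.
15. D. E. Knuth, *The Art of Computer Programming*, Vol. 3, Sec. 5.3.4.
16. R. Diestel, *Graph Theory*, Sec. 2.1.
17. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
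18. C. McDiarmid, *On the method of bounded differences*, in *Surveys in Combinatorics* (1989).
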